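\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,textcomp}
\usepackage[margin=2cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\ssl}{\mathrm{ss}}
\newcommand{\Cn}{C_{2,2}^{\mathrm{nred}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The K-moduli stack of Fano threefolds of rank 2 and degree 28}
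\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-moduli stack of the Fano threefolds in family \textnumero2.21 is isomorphic to a GIT quotient stack of systems of eight bilinear forms on $\P^4\times\P^4$. We classify all K-semistable degenerations of this family, characterise them by four explicit polynomials, and compute the CM line bundle.
\end{abstract}

\maketitle

\section{Introduction}

K-semistable $\Q$-Fano varieties of fixed dimension and volume form an Artin stack, whose good moduli space is projective and parametrises the K-polystable ones (see \cite{Xu}). For several families of threefolds, K-moduli have been identified with GIT quotients. Examples are cubic threefolds \cite{LX} and the families \textnumero2.15, \textnumero2.19 and \textnumero3.11 \cite{LZ,Zhao,CKSZ}. This paper gives such an identification, at the level of stacks, for family \textnumero2.21. We work over $\C$.

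\begin{definition}
A smooth member of family \textnumero2.21 is the blow-up of a smooth quadric $Q\subset\P^4$ along a rational normal quartic $C_4$. We write $\M$ for the irreducible component of the stack $\M^{\text{K-ss}}_{3,28}$ that contains the K-stable smooth members, and $M$ for its good moduli space. Thus the $\C$-points of $\M$ are the K-semistable $\Q$-Fano threefolds with a $\Q$-Gorenstein smoothing to this family.
\end{definition}

The K-stability of the smooth members was determined in \cite{book,Mal23}. Malbon \cite{Mal26} then found all the K-polystable degenerations and showed that their deformations are unobstructed. He identified $M$ with a finite quotient of a six-point blow-up of $\P^2$, with the singular threefolds lying on three curves $\Delta_1,\Delta_2,\Delta_3$. This accounts for the closed points of $\M$. It leaves open what the other singular points of $\M$ parametrise, and whether K-stability agrees with GIT stability on some parameter space. The obvious candidate, the space of quadrics through $C_4$, does not work, because the curve has to degenerate too.

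We use a different parameter space. Let $X$ be a smooth member, $H$ the pullback of the hyperplane class of $Q$, $E$ the exceptional divisor, and $H'=2H-E$. Then $|H|$ and $|H'|$ embed $X$ in $\P^4\times\P^4$, where it is cut out by the eight-dimensional space
$$R_X=\ker\big(H^0(H)\otimes H^0(H')\to H^0(-K_X)\big).$$
Let $Z\subset\mathrm{Gr}(8,\C^5\otimes\C^5)$ be the closure of the set of these spaces, taken over all smooth members and all choices of bases. We give $Z$ its reduced structure and the Pl\"ucker polarisation. It carries an action of
$$G=\big(\mathrm{PGL}_5(\C)\times\mathrm{PGL}_5(\C)\big)\rtimes\Z_2,$$
where $\Z_2$ exchanges the factors.

To name the individual threefolds, we consider pairs $C\subset Q\subset\P^4$ of two kinds, where $Q$ is a quadric and $C$ is a quartic curve spanning $\P^4$.
\begin{itemize}
\item A pair has \emph{Veronese type} if $C$ is a hyperplane section of the Veronese surface. It is then given by two symmetric $(3\times3)$-matrices $A,B$ (see \S\ref{sub:veronese}), and we set
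\begin{equation}\label{eq:invV}
e=\tr(AB),\quad d=1,\quad \phi=2\tr\big((AB)^2\big)-e^2,\quad \psi=\det(AB).
\end{equation}
\item A pair has \emph{chain type} if $C$ is a nodal chain of smooth rational curves. In this case $e,d,\phi,\psi$ are the polynomials \eqref{eq:invC} in the coefficients of the equations.
\end{itemize}
Finally, let $N$ be the blow-up of $\P(1,2,3)$ at the smooth point $[1:0:0]$. This toric surface is the quotient of the set of $(e,d,\phi,\psi)\in\C^4$ satisfying
\begin{equation}\tag{$\star$}\label{eq:star}
(e,d)\neq(0,0)\quad\text{and}\quad(\phi,\psi)\neq(0,0)
\end{equation}
by the $\Gm^2$-action $(\lambda e,\mu d,\lambda^2\mu^{-1}\phi,\lambda^3\mu^{-1}\psi)$. The blow-down is $[e:d\phi:d\psi]$. Let $h$ be the pullback of $\O(1)$ to $N$.

\begin{theorem}\label{theorem:main}
The following hold.
\begin{enumerate}
\item The assignment $X\mapsto R_X$ extends to an isomorphism of stacks
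$$\M\cong[Z^{\ssl}/G].$$
In particular, $X$ is K-polystable (resp.\ K-stable) if and only if $R_X$ is GIT-polystable (resp.\ GIT-stable), and $\mathrm{Aut}(X)$ is the stabiliser of $R_X$.
\item Every threefold in $\M$ is $\Bl_CQ$ for a pair of Veronese or chain type with $Q$ smooth along $C$.
\item A pair of either type satisfies \eqref{eq:star} if and only if $Q$ is smooth along $C$ and $\Bl_CQ$ is a K-semistable Fano threefold. There is an isomorphism $M\cong N$ under which the moduli point of this threefold is $[e:d:\phi:\psi]$, and
$$\Delta_1=\{\phi=0\},\qquad\Delta_2=\{d=0\},\qquad\Delta_3=\{\psi=0\}.$$
\item The CM $\Q$-line bundle on $M$ is $61h-15\Delta_2$. Its volume is $2371/6$.
\end{enumerate}
\end{theorem}

We also determine the fibres of $\M\to M$. Each threefold in $\M$ has two contractions to quadrics, and hence two centres. We denote a chain by the degrees of its components, as in $C_{1,2,1}$, and write $\Cn$ for the non-reduced hyperplane section of the Veronese surface. A point of $M\setminus\Delta_2$ is specified by the eigenvalues of $AB$, up to order and scale. Let $\Delta_0\subset M$ be the closure of the locus where two eigenvalues coincide.

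\begin{theorem}\label{theorem:list}
The K-stable locus of $M$ is the complement of $\Delta_0\cup\Delta_2\cup\Delta_3$. The threefolds in $\M$ that are not K-polystable are listed below by their centres, with one entry for each isomorphism class.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Point of $M$ & Strictly K-semistable threefolds over it\\
\hline
eigenvalues $(1,1,t)$, $t\neq0,1$ & $(C_4,C_4)$\\
eigenvalues $(1,1,1)$ & $(C_4,C_4)$, $(C_4,C_4)$\\
eigenvalues $(1,t,0)$, $t\neq0,1$ & $(C_4,C_{2,2})$\\
eigenvalues $(1,0,0)$ & $(C_4,C_{2,2})$, $(C_{2,2},C_{2,2})$, $(C_4,\Cn)$, $(C_{2,2},\Cn)$\\
a point of $\Delta_2\setminus(\Delta_0\cup\Delta_3)$ & $(C_{3,1},C_{3,1})$\\
$\Delta_2\cap\Delta_0$ & $(C_{3,1},C_{3,1})$, $(C_{3,1},C_{3,1})$, $(C_{1,2,1},C_{1,2,1})$\\
$\Delta_2\cap\Delta_3$ & $(C_{3,1},C_{2,1,1})$, $(C_{2,1,1},C_{2,1,1})$, $(C_{1,2,1},C_{1,1,1,1})$\\
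\hline
\end{tabular}
\end{center}
\end{theorem}

Equations for all the entries appear in the proof. The smooth ones lie in the first two rows and were already known (see \cite[\S1]{Mal23}).

\begin{cor}\label{cor:sing}
Exactly three K-semistable degenerations of family \textnumero2.21 have non-isolated singularities. All the others have at worst ordinary double points.
\end{cor}

\noindent\textbf{Structure of the paper.} Section \ref{section:families} introduces the two types of pairs and recalls the results of \cite{Mal26}, on which we build. One step of the argument there needs a supplement, which we provide. Section \ref{section:GIT} contains the key computation: $R_X$ is GIT-polystable whenever $X$ is K-polystable. In Section \ref{section:stack} we deduce the isomorphism of stacks from Alper's finiteness criterion, used as in \cite{ADL}. Section \ref{section:semistable} treats the numerical criterion and the classification. In Section \ref{section:CM} we compute the CM line bundle and finish the proof of Theorem \ref{theorem:main}.

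\section{The families and their invariants}\label{section:families}

\begin{definition}
A pair $(C,Q)$ of Veronese or chain type is \emph{admissible} if $Q$ is smooth along $C$.
\end{definition}

The quadric of an admissible pair has rank at least three, and so is normal. Indeed, $C$ is connected and spans $\P^4$, so it cannot lie in the smooth locus of a union of two hyperplanes.

\begin{lemma}\label{lemma:admissible}
Admissible pairs form an irreducible variety, over which the threefolds $X=\Bl_CQ$ form a flat Gorenstein family. For each of them, $-K_X=H+H'$ and $h^0(H)=h^0(H')=5$. The map $H^0(H)\otimes H^0(H')\to H^0(-K_X)$ is surjective with eight-dimensional kernel $R_X$. The systems $|H|$ and $|H'|$ identify $X$ with the subscheme of $\P^4\times\P^4$ defined by $R_X$.
\end{lemma}

\begin{proof}
Each curve $C$ in question is a local complete intersection with $h^0(\O_C)=1$, $h^1(\O_C)=0$ and $H^0(\O_{\P^4}(1))\cong H^0(\O_C(1))$. These conditions are open in the Hilbert scheme, and a small deformation of a chain is a chain. A curve of Veronese type is characterised by two further conditions: $|\omega_C^{-1}|$ embeds it as a plane conic, and $\O_C(1)\cong\omega_C^{-2}$. These are open too, because $h^1(\omega_C^{-1})=h^1(\O_C)=0$. So our curves form an open subset of the Hilbert scheme. It is irreducible, since the equations below exhibit each curve as a limit of rational normal quartics.

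The same cohomological conditions show that $\mathcal I_C$ is $2$-regular. Hence the ideal of $C$ has a linear resolution, beginning with $15-9=6$ quadrics and $30-22=8$ syzygies. Admissible pairs therefore form an open subset of a $\P^5$-bundle over an irreducible variety. As $C\subset Q$ is a regular embedding, the blow-ups form a flat family of local complete intersections (cf.\ \cite[\S2]{Mal26}), and $-K_X=3H-E$.

We have $H^0(H')=H^0(\mathcal I_{C/Q}(2))$ and $H^0(-K_X)=H^0(\mathcal I_{C/Q}(3))$, of dimensions $5$ and $17$. Dividing the resolution by the equation of $Q$ gives a presentation
$$R_X\otimes\O_{\P^4}(-3)\to H^0(H')\otimes\O_{\P^4}(-2)\to\mathcal I_{C/Q}\to0.$$
Since the embedding is regular, $X=\mathrm{Proj}\,\mathrm{Sym}\,\mathcal I_{C/Q}$, and the remaining assertions follow.
\end{proof}

The embedded threefold $X$ determines the pair. The quadric is the image of the first projection $\pi$, and $\mathcal I_{C/Q}\subset\O_Q$ is the inclusion of $\pi_*\O_X(H'-2H)$ in its double dual. We call two admissible pairs \emph{dual} if, in suitable coordinates, exchanging the factors of $\P^4\times\P^4$ exchanges their blow-ups.

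\subsection{Pairs of Veronese type}\label{sub:veronese}
Following \cite{Mal26}, regard the Veronese surface as the locus $\{\adj x=0\}$ in the space $\P^5$ of symmetric $(3\times3)$-matrices $x$. For non-zero symmetric matrices $A,B$, put
$$C=\{\tr(Ax)=0,\ \adj x=0\},\qquad Q=\{\tr(Ax)=\tr(B\adj x)=0\},\qquad X_{A,B}=\Bl_CQ.$$
The curve is $C_4$, $C_{2,2}$ or $\Cn$ according as $A$ has rank $3$, $2$ or $1$.

The Veronese surface is arithmetically Cohen--Macaulay, so its quadrics and their syzygies restrict isomorphically to those of $C$. Thus every pair of Veronese type arises in this way. The eight syzygies say that $x\cdot\adj x$ is a scalar matrix, so for an admissible pair
\begin{equation}\label{eq:XAB}
X_{A,B}=\{(x,y)\in\P^5\times\P^5\mid xy\in\C\cdot I,\ \tr(Ax)=\tr(By)=0\}.
\end{equation}
In particular, $(A,B)$ and $(B,A)$ are dual when both are admissible.

An isomorphism of plane conics extends to $\P^2$ by means of $|\omega_C^{-1}|$, and a projective transformation of $\P^4$ is determined by its restriction to $C$. Hence the pairs projectively equivalent to $(A,B)$ are exactly
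\begin{equation}\label{eq:equiv}
(\lambda g^TAg,\ \mu g^{-1}Bg^{-T}),\qquad g\in\mathrm{GL}_3(\C),\quad\lambda,\mu\in\C^*.
\end{equation}

\begin{lemma}\label{lemma:matrices}
Suppose that $AB$ is not nilpotent. Then the $\mathrm{GL}_3(\C)$-orbit of $(A,B)$ is determined by $\rk A$, $\rk B$ and the Jordan blocks of $AB$ with non-zero eigenvalues. Its closure contains a point $(D,D)$ with $D$ diagonal.
\end{lemma}

\begin{proof}
View the matrices as maps $A\colon V\to V^*$ and $B\colon V^*\to V$, and let $V=\bigoplus V_\lambda$ be the decomposition into generalised eigenspaces of $BA$. The dual decomposition is that of $AB=(BA)^T$. So $A(V_\lambda)\subseteq V_\lambda^*$ and $B(V_\lambda^*)\subseteq V_\lambda$, and we can treat each summand separately.

If $\lambda\ne0$, then $A$ is a non-degenerate form on $V_\lambda$ for which $BA$ is self-adjoint. Such operators are classified up to isometry by their Jordan forms \cite[Ch.~XI]{Gan}. On a Jordan block of size $n$ we may take $A$ to be the antidiagonal unit matrix. The isometries $\diag(t^{n-1},t^{n-3},\ldots,t^{1-n})$ then degenerate the block to a scalar, and the limit is equivalent to $(\sqrt\lambda I,\sqrt\lambda I)$.

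By assumption $\dim V_0\le2$, and by symmetry we may suppose that $\rk A\geq\rk B$ on $V_0$. If $B=0$ on $V_0$, the orbit is determined by the rank of $A$, and scaling degenerates it to zero. Otherwise $\dim V_0=2$, and nilpotency forces $B$ to be the square of an $A$-isotropic vector. In a suitable basis $B=\diag(1,0)$, and $A$ is $\diag(0,1)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In both cases $g=\diag(t^{-1},t^2)$ sends the pair to zero as $t\to0$.
\end{proof}

\subsection{Pairs of chain type}
For $r,q,s\in\C$, let $C(r,q,s)\subset\P^4$ be the curve defined by
\begin{align*}
f_{02}&=x_0x_2-rx_1^2,& f_{13}&=x_1x_3-qx_2^2,& f_{24}&=x_2x_4-sx_3^2,\\
f_{03}&=x_0x_3-rqx_1x_2,& f_{14}&=x_1x_4-qsx_2x_3,& f_{04}&=x_0x_4-rq^2sx_2^2.
\end{align*}
Let $p_0,\ldots,p_4$ be the coordinate points. The curve is a chain of rational normal curves running from $p_0$ to $p_4$. It has a node at $p_1$, $p_2$ or $p_3$ exactly when $r$, $q$ or $s$, respectively, is zero. Every quartic chain spanning $\P^4$ is projectively equivalent to one of these. Write the equation of $Q$ as
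$$c_{02}f_{02}+c_{24}f_{24}+c_{04}f_{04}+2c_{13}f_{13}+2c_{03}f_{03}+2c_{14}f_{14}=0,$$
and define
\begin{equation}\label{eq:invC}
\begin{aligned}
e&=2(c_{13}-qrs\,c_{04}),\qquad d=rs,\\
\phi&=4\big(c_{02}c_{24}+2q\,c_{04}c_{13}-4q\,c_{03}c_{14}+q^2rs\,c_{04}^2\big),\\
\psi&=2q\big(2c_{03}c_{13}c_{14}-c_{04}c_{13}^2-r\,c_{24}c_{03}^2-s\,c_{02}c_{14}^2+rs\,c_{02}c_{04}c_{24}\big).
\end{aligned}
\end{equation}
If $rs\neq0$, the pair is also of Veronese type, with
\begin{equation}\label{eq:compare}
x=\begin{pmatrix}x_0/r&x_1&qx_2\\x_1&x_2&x_3\\qx_2&x_3&x_4/s\end{pmatrix},\quad
A=\begin{pmatrix}0&0&1\\0&-2q&0\\1&0&0\end{pmatrix},\quad
B=\begin{pmatrix}sc_{24}&-sc_{14}&c_{13}\\-sc_{14}&rsc_{04}&-rc_{03}\\c_{13}&-rc_{03}&rc_{02}\end{pmatrix}.
\end{equation}
For these matrices, \eqref{eq:invV} evaluates to $(e,1,d\phi,d\psi)$. So the two definitions agree up to the $\Gm^2$-action.

If $rs=0$, we write $(r,s;\alpha,\beta;q,\gamma)$ for the pair
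$$C=C(r,q,s),\qquad Q=\{f_{13}=\alpha f_{02}+\beta f_{24}+\gamma f_{04}\},$$
and call it a \emph{normal form}. Its invariants are
\begin{equation}\label{eq:invN}
(e,d,\phi,\psi)=\big(1,\ 0,\ 4(\alpha\beta-q\gamma),\ q\gamma/2\big).
\end{equation}
The \emph{reflection} $x_i\mapsto x_{4-i}$ exchanges $r$ with $s$ and $\alpha$ with $\beta$. The matrix $\diag(t_0,\ldots,t_4)$ multiplies the six parameters by
$$(\lambda_r,\lambda_s;\lambda_\alpha,\lambda_\beta;\lambda_q,\lambda_\gamma)=\Big(\frac{t_0t_2}{t_1^2},\frac{t_2t_4}{t_3^2};\frac{t_1t_3}{t_0t_2},\frac{t_1t_3}{t_2t_4};\frac{t_1t_3}{t_2^2},\frac{t_1t_3}{t_0t_4}\Big).$$
These \emph{rescalings} fill out the four-dimensional torus
\begin{equation}\label{eq:torus}
\lambda_\alpha\lambda_\beta=\lambda_q\lambda_\gamma=(\lambda_r\lambda_s)^{-1}.
\end{equation}

\begin{lemma}\label{lemma:normal}
A pair of chain type with $d=0$ and $e\ne0$ is projectively equivalent to a normal form whose invariants lie in the same $\Gm^2$-orbit. Two normal forms are projectively equivalent if and only if they are related by a rescaling, possibly composed with the reflection.
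\end{lemma}

\begin{proof}
The reflection preserves \eqref{eq:invC}, so we may assume that $s=0$. After scaling the equation of $Q$, we have $c_{13}=1/2$. The commuting nilpotent derivations
$$\partial=x_0\partial_{x_1}+2rx_1\partial_{x_2}+3rqx_2\partial_{x_3},\qquad\partial'=x_4\partial_{x_3}$$
preserve the ideal of $C$. They move the coefficients of $Q$ according to
\begin{align*}
\partial&:\quad\dot c_{03}=c_{13},\quad\dot c_{14}=rc_{24},\quad\dot c_{02}=4rqc_{03},\quad\dot c_{04}=2c_{14},\\
\partial'&:\quad\dot c_{14}=c_{13},\quad\dot c_{04}=2c_{03},
\end{align*}
and fix the other coefficients. Substituting in \eqref{eq:invC} gives $\dot e=\dot\phi=\dot\psi=0$. Since $c_{13}\neq0$, exactly one element of the resulting group $\mathbb G_a^2$ makes $c_{03}=c_{14}=0$. This proves the first assertion.

The two factors of $\mathbb G_a^2$ act by translations on the two end components of $C$ with their nodes removed. So, up to the reflection, a projective equivalence between normal forms is an element of $\mathbb G_a^2$ followed by an isomorphism of chains fixing $p_0$ and $p_4$. The latter is diagonal, and so preserves the condition $c_{03}=c_{14}=0$. By the uniqueness just noted, the former is trivial.
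\end{proof}

The next formula is modelled on the deformed adjugate of \cite{Mal26}.

\begin{lemma}\label{lemma:dual}
The normal forms $(r,0;\alpha,\beta;q,\gamma)$ and $(r,0;\beta,\alpha;\gamma,q)$ are dual when both are admissible.
\end{lemma}

\begin{proof}
Use primes for the second pair. A basis of $H^0(\mathcal I_{C/Q}(2))$ is
\begin{equation}\label{eq:y}
y=(y_0,\ldots,y_4)=(f_{24},\ -f_{14},\ f_{04},\ r\beta f_{14}-f_{03},\ f_{02}),
\end{equation}
and we define $y'$ in the same way. On $Q$ we have $\beta y_0+\gamma y_2+\alpha y_4=f_{13}$. Therefore the equation of $Q'$ evaluated at $y$ is $x_4(x_1f_{03}-x_0f_{13}-qx_2f_{02})=0$, and
$$y'_3(y)=x_4(x_2f_{03}-rx_1f_{13})=x_4f_{02}\cdot x_3.$$
For $i\neq3$, the equality $y_i'(y)=x_4f_{02}\cdot x_i$ is immediate. So $y$ and $y'$ are mutually inverse birational maps between $Q$ and $Q'$, and each blow-up is the closure of their graph.
\end{proof}

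\subsection{The K-polystable members}
For $[u:v]\in\P^1$, let $Y_{u,v}$ be the blow-up of the normal form $(0,0;u,u;v,v)$. Let $\mathfrak S_4$ act on $\P^2$ by signed permutations of the coordinates. Let $\Sigma$ be the orbit of $[1:1:0]$, and let $T=\Bl_\Sigma\P^2$. In our notation, the results of \cite{Mal26} read as follows.

\begin{theorem}[{\cite{Mal26}}]\label{theorem:malbon}
The K-polystable threefolds parametrised by $M$ are the $X_{D,D}$, where $D=\diag(a,b,c)$ and $[a:b:c]\notin\Sigma$, together with the $Y_{u,v}$. They come from admissible pairs and have unobstructed deformations. The map $[a:b:c]\mapsto[X_{D,D}]$ extends to an isomorphism $T/\mathfrak S_4\cong M$. The curves $\Delta_1$, $\Delta_2$ and $\Delta_3$ are the images of the lines $a\pm b\pm c=0$, the exceptional curves, and the lines $abc=0$, respectively.
\end{theorem}

For the threefolds with terminal singularities, unobstructedness is due to Namikawa \cite{Nam}.

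\begin{remark}
In \cite[\S3]{Mal26}, the estimate $\delta_x(X)>1$ at a smooth point $x$ outside the exceptional divisors uses that the tangent hyperplane $T_xQ$ meets $C$ in finitely many points. This can fail if $C$ is reducible. However, the estimate is needed only at a general point of an irreducible centre which is invariant under the symmetry group and is not the vertex of $Q$.

For a cone $Q$ of rank four, $T_xQ\cap Q$ is a pair of planes through $x$ and the vertex. In the pairs of Theorem \ref{theorem:malbon}, no conic component of $C$ is coplanar with the vertex, so no failure occurs for $C_{2,2}$. For $Y_{u,v}$ with $v\ne0$, the failure is confined to two points if $Q$ is smooth, and to two planes meeting only at the vertex if $Q$ is a cone. In both cases the reflection exchanges them, so the argument goes through. On $Y_{1,0}$, however, the failure occurs along the invariant line $x_1=x_3=x_0+x_4=0$. We therefore treat this threefold separately, by the method of Ilten and S\"u\ss\ \cite{IS}.
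\end{remark}

\begin{lemma}
The threefold $X=Y_{1,0}$ is K-polystable.
\end{lemma}

\begin{proof}
Here $Q=\{x_1x_3=x_2(x_0+x_4)\}$, and $C$ consists of the four lines $\overline{p_{i-1}p_i}$. Let $E_i$ be the exceptional divisor over the $i$-th line, and let $\Pi_i$ be the strict transform of the plane spanned by this line and the vertex. Then $\C(X)=\C(z,t_1,t_2)$, where $z=x_0/x_4$, $t_1=x_1/x_2$ and $t_2=x_3/x_2$. The torus $\Gm^2$ acts on $X$ by scaling $t_1$ and $t_2$, and
$$\mathrm{div}(t_1)=\Pi_3+E_3-\Pi_1-E_1,\qquad\mathrm{div}(t_2)=\Pi_2+E_2-\Pi_4-E_4.$$
The fibres of $z$ over $0,\infty,-1$ are $D_0+E_4$, $D_4+E_1$ and $\Pi_2+\Pi_3$, where $D_i$ is the strict transform of $\{x_i=0\}$. The other fibres are prime divisors.

An invariant divisorial valuation has the form $w(f(z)t^m)=b\ord_pf+\langle m,\zeta\rangle$, with $p\in\P^1$, $b\geq0$ and $\zeta\in\Z^2$. A rational section of $-kK_X$ of weight $km$ can be written as $\sigma=\theta\,t^{km}(t_1\partial_{t_1}\wedge t_2\partial_{t_2})^k$, where $\theta$ is a rational section of $-kK_{\P^1}$. Since $w$ is monomial in $t_1,t_2$ and a local coordinate at $p$,
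$$w(\sigma)=kA_X(w)+b(\ord_p\theta-k)+k\langle m,\zeta\rangle.$$
Apply this to the invariant prime divisors on $X$. It shows that $\sigma$ is regular if and only if $m\in[-1,1]^2$ and $\ord_p\theta\geq-k\Psi_p(m)$ for all $p$, where
$$\Psi_0=\min(0,-m_2),\qquad\Psi_\infty=\min(0,-m_1),\qquad\Psi_{-1}=\min(m_1,m_2),$$
and the other $\Psi_p$ vanish. These $\theta$ form a complete linear system on $\P^1$ of degree $k\rho(m)$, where
$$\rho=2+\textstyle\sum_p\Psi_p=2-\frac12\big(|m_1|+|m_2|+|m_1-m_2|\big)\geq0.$$
On a basis with distinct orders at $p$, the mean of $\ord_p\theta/k$ is $\rho/2-\Psi_p$. Hence $A_X(w)-S(-K_X;w)$ is the mean of
$$\frac b2\Big(\Psi_p-\sum_{p'\neq p}\Psi_{p'}\Big)-\langle m,\zeta\rangle$$
over the square, with density proportional to $\rho$.

As $\rho$ is even, we may drop the last term and replace $\Psi_0,\Psi_\infty,\Psi_{-1}$ by their even parts $-|m_2|/2$, $-|m_1|/2$, $-|m_1-m_2|/2$. By the triangle inequality, the mean is positive if $b>0$. If $b=0$ it vanishes, and $w$ comes from a one-parameter subgroup of the torus. So $X$ is equivariantly K-polystable, and hence K-polystable by \cite{Zhuang}.
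\end{proof}

\begin{lemma}\label{lemma:surface}
There is an isomorphism $M\cong N$ sending $X_{D,D}$ to $[e:d:\phi:\psi]$. It carries $\Delta_1,\Delta_2,\Delta_3$ to $\{\phi=0\}$, $\{d=0\}$, $\{\psi=0\}$.
\end{lemma}

\begin{proof}
For $(D,D)$ we have $e=a^2+b^2+c^2$, $\phi=\prod(a\pm b\pm c)$ and $\psi=(abc)^2$. These generate the symmetric polynomials in $a^2,b^2,c^2$. They therefore identify $\P^2/\mathfrak S_4$ with $\P(1,2,3)$, and $\Sigma$ is the preimage of $[1:0:0]$. The stabiliser of $[1:1:0]$ acts by independent sign changes of the local coordinates $\tau_1=\frac{a-b}{a+b}$ and $\tau_2=\frac c{a+b}$. The quotient of the blow-up of $(\tau_1,\tau_2)$ is the blow-up of $(\tau_1^2,\tau_2^2)$ in the quotient. So $T/\mathfrak S_4\cong N$.
\end{proof}

\section{GIT-polystability of the K-polystable members}\label{section:GIT}

Throughout this section, $X$ is one of the threefolds of Theorem \ref{theorem:malbon}.

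\subsection{Preliminaries}
The coordinates in \eqref{eq:XAB} or \eqref{eq:y} identify both $H^0(H)$ and $H^0(H')$ with a single space $U$, so that $R_X\subset U\otimes U=S^2U\oplus\Lambda^2U$. We use the convention $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{lemma:shape}
There are a decomposition $U=U_0\oplus\langle z_1,z_2,z_3\rangle$, non-zero vectors $\ell_i^\pm\in U_0$ and constants $\epsilon_i^\pm$ such that $R_X$ is spanned by the six tensors
$$\rho_i^+=\ell_i^+z_i+\epsilon_i^+z_jz_k,\qquad\rho_i^-=\ell_i^-\wedge z_i+\epsilon_i^-z_j\wedge z_k$$
and a plane $R_0\subset S^2U_0\oplus\langle z_1^2,z_2^2,z_3^2\rangle$. For each $i$, the projection of $\Lambda^2R_0$ to $S^2U_0\otimes z_i^2$ is spanned by $\ell_i^+\ell_i^-\otimes z_i^2$. Moreover:
\begin{enumerate}
\item[(a)] If $X=X_{D,D}$, then all $\epsilon_i^\pm$ are non-zero. A collection of mutually proportional forms among the $\ell_i^\pm$ either equals $\{\ell_i^+,\ell_i^-\}$ for some $i$, or contains at most one form for each $i$.
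\item[(b)] If $X=Y_{u,v}$, then $\epsilon_3^+=0$ and the other constants are non-zero. We have $\ell_1^\pm=\ell_2^\pm$, and no two of $\ell_1^+,\ell_1^-,\ell_3^+$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\xi_i=x_{ii}$ and $z_i=x_{jk}$, and let $U_0=\langle\xi_1,\xi_2,\xi_3\rangle/(a\xi_1+b\xi_2+c\xi_3)$. The symmetric and skew parts of the off-diagonal entries of $xy$ are the $\rho_i^\pm$, with $\ell_i^\pm=\xi_j\pm\xi_k$ and $\epsilon_i^\pm\in\{1,-1\}$. These forms are non-zero in $U_0$ because $[a:b:c]\notin\Sigma$. The diagonal entries give the plane $R_0$ spanned by the differences of the three quadrics $\xi_i^2-z_i^2$. The coefficient of $z_i^2$ in a generator of $\Lambda^2R_0$ is thus $\pm(\xi_j^2-\xi_k^2)$.

Forms that are proportional in $U_0$ have a common zero $[\xi_1:\xi_2:\xi_3]$. If both $\ell_i^+$ and $\ell_i^-$ vanish there, it is the $i$-th coordinate point, at which none of the other four forms vanishes.

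(b) Here $y=(x_2x_4,-x_1x_4,x_0x_4,-x_0x_3,x_0x_2)$. Put $x_5=\frac u2(x_0+x_4)+vx_2$ and $y_5=\frac u2(y_0+y_4)+vy_2$. Then $y_5=x_1x_3-x_2x_5$ on $Q$, so $R_X$ has the basis
\begin{gather*}
x_0y_0-x_2y_2,\qquad x_4y_4-x_2y_2,\qquad x_0y_5+x_1y_3+x_5y_4,\qquad x_5y_0+x_3y_1+x_4y_5,\\
x_0y_1+x_1y_2,\qquad x_1y_0+x_2y_1,\qquad x_2y_3+x_3y_4,\qquad x_3y_2+x_4y_3.
\end{gather*}
Substitute $(x_0,\ldots,x_4)=(\xi+z_3,\,z_1+z_2,\,\eta,\,z_1-z_2,\,\xi-z_3)$, and let $U_0=\langle\xi,\eta\rangle$. Taking sums and differences, we obtain the required form with
$$\ell_1^\pm=\ell_2^\pm=\xi\pm\eta,\qquad\ell_3^+=\xi,\qquad\ell_3^-=u\xi+v\eta,\qquad R_0=\langle\xi^2-\eta^2+z_3^2,\ 2\xi\ell_3^-+z_1^2-z_2^2\rangle.$$
We have $\epsilon_3^+=0$, and the other constants are $\pm1$.
\end{proof}

\subsection{The Hilbert--Mumford computation}
We use Luna's criterion \cite{Luna}. Let a reductive group act on an affine variety, and let $K$ be a reductive subgroup fixing a point. Then the orbit of the point is closed if and only if its orbit under the centraliser of $K$ is closed.

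\begin{lemma}\label{lemma:GIT}
The point $R_X\in\mathrm{Gr}(8,U\otimes U)$ is GIT-polystable.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\Lambda^8R_X$. Let $(\mathrm{SL}(U)\times\mathrm{SL}(U))\rtimes\Z_2$ act on $\Lambda^8(U\otimes U)$, with the natural action twisted by the sign character of $\Z_2$. Let $K\cong\Z_2^3$ be generated by the exchange of factors and by the even sign changes of $z_1,z_2,z_3$, performed on both factors at once. By Lemma \ref{lemma:shape}, $K$ fixes $\omega$. The identity component of its centraliser is the diagonally embedded group
$$L=\mathrm{SL}(U)\cap\big(\mathrm{GL}(U_0)\times\Gm^3\big).$$

Fix a one-parameter subgroup of $L$, and write $\mu(\cdot)$ for the least weight occurring in a non-zero vector. By the criteria of Luna and Hilbert--Mumford, it suffices to show that $\mu(\omega)<0$ unless the subgroup is trivial. Let $w_0\le w_1$ be the weights on $U_0$ and let $n_i$ be the weight of $z_i$, so that $w_0+w_1+\sum n_i=0$. Put $m_i^\pm=\mu(\ell_i^\pm)\in\{w_0,w_1\}$.

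The plane $R_0$ and the six $\rho_i^\pm$ lie in distinct $K$-eigenspaces, and $L$ preserves each eigenspace. Hence $\mu(\omega)=\mu(\Lambda^2R_0)+\sum\mu(\rho_i^\pm)$. Lemma \ref{lemma:shape} gives
\begin{equation}\label{eq:ineq}
\mu(\Lambda^2R_0)\le m_i^++m_i^-+2n_i,\qquad\mu(\rho_i^\pm)\le m_i^\pm+n_i,\qquad\mu(\rho_i^\pm)\le n_j+n_k\ \text{ if }\epsilon_i^\pm\ne0.
\end{equation}
Take numbers $\theta_i^\pm\in(0,1]$ with $\theta_i^++\theta_i^-=\frac{22}{15}$, such that $\theta_i^\pm=1$ exactly when $\epsilon_i^\pm=0$. Add the three kinds of inequalities with coefficients $\frac13$, $\theta_i^\pm$ and $1-\theta_i^\pm$, respectively. Each $n_i$ receives the coefficient $\frac23+\frac{22}{15}+2\cdot\frac8{15}=\frac{16}5$. The coefficient of $m_i^\pm$ is $\theta_i^\pm+\frac13$, and these six numbers sum to $\frac{32}5$. Therefore
\begin{equation}\label{eq:HM}
\mu(\omega)\le\Big(\nu-\frac{16}5\Big)(w_1-w_0),\qquad\text{where}\quad\nu=\sum_{m_i^\pm>w_0}\Big(\theta_i^\pm+\frac13\Big).
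\end{equation}
The forms contributing to $\nu$ lie in a one-dimensional weight space, so they are mutually proportional. We can thus choose the $\theta_i^\pm$ so that $\nu<\frac{16}5$:
\begin{itemize}
\item In case (a), take $\{\theta_i^+,\theta_i^-\}=\{\frac23,\frac45\}$. If the contributing forms are $\ell_i^+$ and $\ell_i^-$, then $\nu=\frac{32}{15}$. Otherwise we assign $\frac23$ to every contributing form, and $\nu\le3$.
\item In case (b), take $\theta_3^+=1$, $\theta_3^-=\frac7{15}$, and the other four equal to $\frac{11}{15}$. Then $\nu\le\max\{\frac{32}{15},\frac43\}+\frac45=\frac{44}{15}$.
\end{itemize}

Now suppose that $\mu(\omega)\geq0$. By \eqref{eq:HM} we get $w_0=w_1$, and all the inequalities \eqref{eq:ineq} are equalities. Those of the first kind give $n_1=n_2=n_3$. The two for $\rho_1^+$ then give $w_0=n_1$. So the five weights are equal, and since they sum to zero the subgroup is trivial.
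\end{proof}

\section{The moduli stack}\label{section:stack}

Every point of $\M$ specialises to a closed point, and the closed points are the K-polystable threefolds. So an open condition holds on all of $\M$ as soon as it holds for the threefolds of Theorem \ref{theorem:malbon}. In particular, as is implicit in \cite{Mal26}, the stack $\M^{\text{K-ss}}_{3,28}$ is smooth along $\M$, and $\M$ is one of its connected components.

\begin{lemma}\label{lemma:HH}
Every $X$ in $\M$ has exactly two line bundles $\mathcal L$ with $\mathcal L\cdot K_X^2=14$ and $\mathcal L^2\cdot(-K_X)=6$. These classes form a connected \'etale double cover of $\M$. If we call them $H$ and $H'$, then the assertions of Lemma \ref{lemma:admissible} about $H$, $H'$ and $R_X$ hold for $X$.
\end{lemma}

\begin{proof}
On a smooth member, $H^3=H'^3=2$ and $H^2H'=HH'^2=4$. For $\mathcal L=mH+nH'$, the two conditions become $m+n=1$ and $mn=0$. So there are exactly two solutions.

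In a family of $\Q$-Fano varieties the fibres are integral and $H^1(\O)=H^2(\O)=0$. The relative Picard scheme is therefore separated and \'etale over the base. The solutions form an open and closed subscheme of it, so their number cannot decrease under generisation. There are two at the general point of $\M$, and at least two at each closed point by Lemma \ref{lemma:admissible}. Hence there are exactly two everywhere, and they form a finite \'etale cover. The cover is connected, since $X_{D,D}$ has an automorphism exchanging $H$ and $H'$.

At a closed point, $H$, $H'$ and $H+H'$ are nef, so they have no higher cohomology by Kawamata--Viehweg vanishing. Their sections thus commute with base change nearby. It follows that the following conditions are open: $H+H'=-K_X$, the spaces of sections have the stated dimensions, the multiplication map is surjective, and $|H|$ and $|H'|$ define an embedding.

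Finally, let $\mathscr X$ be a family embedded in this way, and let $\mathcal J$ be its ideal in the zero scheme of its bilinear relations. As $\mathscr X$ is flat over the base, the formation of $\mathcal J$ commutes with restriction to fibres. By Nakayama's lemma, $\mathcal J$ vanishes near any fibre which is cut out by its relations. So this condition is open as well.
\end{proof}

A \emph{framing} of a family in $\M$ is an embedding in $\P^4\times\P^4$ over the base which is given on each fibre by $|H|$ and $|H'|$, in either order. By Lemma \ref{lemma:HH}, framed families form a $G$-torsor $P\to\M$, and $P$ is smooth and irreducible. Taking bilinear relations defines a $G$-equivariant morphism
$$R\colon P\to\mathrm{Gr}(8,\C^5\otimes\C^5).$$
By the last paragraph of the proof, a framed family over any base is the zero scheme of its relations. Thus $R$ is a monomorphism. In particular, $P$ is a separated scheme, and $\M=[P/G]$.

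\begin{lemma}\label{lemma:blowup}
For every framed $X$ in $\M$, the first projection is the blow-up of an admissible pair. The closure of $R(P)$ is $Z$.
\end{lemma}

\begin{proof}
Let $P'$ parametrise admissible pairs with K-semistable blow-up, together with a basis of $H^0(\mathcal I_{C/Q}(2))$ up to scale. By Lemma \ref{lemma:admissible} and the openness of K-semistability \cite{BLX}, it is an irreducible variety with a morphism to $P$. This morphism is injective, since the embedded threefold determines the pair and the basis. It is dominant, since both contractions of a smooth member are blow-ups of a smooth quadric along a rational normal quartic \cite[\S3]{Mal23}. The second assertion follows.

As $P$ is smooth, Zariski's Main Theorem shows that $P'\to P$ is an open immersion. Its image is invariant under the identity component of $G$, so it defines an open substack of the double cover in Lemma \ref{lemma:HH}. This substack contains every closed point, because the pairs of Theorem \ref{theorem:malbon} are self-dual by \eqref{eq:XAB} and Lemma \ref{lemma:dual}. Hence $P'=P$.
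\end{proof}

We now use \cite[Proposition 6.4]{Alper}. It states that a representable, separated, quasi-finite morphism of noetherian stacks with good moduli spaces is finite, provided that it sends closed points to closed points and induces a finite morphism of good moduli spaces.

\begin{lemma}\label{lemma:iso}
The morphism $R$ induces an isomorphism $\M\cong[Z^{\ssl}/G]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:GIT}, the open condition $R_X\in Z^{\ssl}$ holds at every closed point of $\M$, and so everywhere. We obtain a monomorphism $f\colon\M\to[Z^{\ssl}/G]$ with dense image. By the same lemma, $f$ sends closed points to closed points. The closed points of each stack correspond bijectively to those of its good moduli space. So $M\to Z^{\ssl}/\!\!/G$ is injective, and it is finite because $M$ is proper.

Alper's criterion now shows that $f$ is finite. A finite monomorphism is a closed immersion. Since $Z^{\ssl}$ is reduced and the image is dense, $f$ is an isomorphism.
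\end{proof}

\section{The K-semistable members}\label{section:semistable}

\begin{lemma}\label{lemma:criterion}
A pair of Veronese or chain type satisfies \eqref{eq:star} if and only if it is admissible and its blow-up is K-semistable. In that case, its moduli point is $[e:d:\phi:\psi]$.
\end{lemma}

\begin{proof}
Let $\A$ be the space $\A^{12}$ of matrices $(A,B)$, or the space $\A^9$ of parameters $(r,q,s,c_{ij})$. Let $\A^\star$ be the open subset where \eqref{eq:star} holds. Let $\A^K$ be the open subset of admissible pairs with K-semistable blow-up. By Lemmas \ref{lemma:admissible} and \ref{lemma:surface}, there is a moduli map $\kappa\colon\A^K\to N$.

We first show that $\A^\star\subseteq\A^K$. If $(A,B)$ satisfies \eqref{eq:star}, then $AB$ is not nilpotent. By Lemma \ref{lemma:matrices}, its orbit closure contains some $(D,D)$. This point has the same invariants, so $[a:b:c]\notin\Sigma$. Thus $(D,D)\in\A^K$, and $(A,B)\in\A^K$ by openness. Moreover,
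$$\kappa(A,B)=\kappa(D,D)=[e:d:\phi:\psi].$$
By \eqref{eq:compare}, the same holds for pairs of chain type with $d\neq0$.

If $d=0$, Lemma \ref{lemma:normal} and \eqref{eq:invN} reduce us to a normal form with $(\alpha\beta,q\gamma)\neq(0,0)$. By \eqref{eq:torus}, each of the three couples of parameters can be rescaled independently by $(t,t^{-1})$. This makes the entries equal if their product is non-zero, and degenerates the couple to $(0,0)$ otherwise. So the pair degenerates to $(0,0;u,u;v,v)$ with $u^2=\alpha\beta$ and $v^2=q\gamma$. It again lies in $\A^K$.

For the converse, note that $\A\setminus\A^\star$ has codimension at least two. On $\A^{12}$, neither irreducible factor of $\psi=\det A\det B$ divides $\phi$, as one sees at $A=B=\diag(1,0,0)$. On $\A^9$, the polynomials $e$ and $d$ are coprime, while $\phi$ is irreducible and does not divide $\psi$.

Embed $N$ by the monomials in $e,d,\phi,\psi$ of some very ample degree. Their common zero locus on $\A$ is $\A\setminus\A^\star$, so they have no common factor. They define $\kappa$ on a dense open set. Since $\A$ is factorial, a rational map given by polynomials without a common factor is regular only where one of them is non-zero. Hence $\A^K\subseteq\A^\star$, and the formula for $\kappa$ holds on all of $\A^K$.
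\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:list}]
By Lemmas \ref{lemma:HH}, \ref{lemma:blowup} and \ref{lemma:criterion}, the isomorphism classes in $\M$ correspond to the pairs satisfying \eqref{eq:star}, up to projective equivalence and duality.

Over $M\setminus\Delta_2$, we must classify $(A,B)$ up to \eqref{eq:equiv} and the exchange of $A$ with $B$. Lemma \ref{lemma:matrices} and its proof leave the following possibilities.
\begin{itemize}
\item If $AB$ is invertible, there is one class for each Jordan form. The diagonal form gives the K-polystable threefold. There is no other class if the eigenvalues are distinct, one other for $(1,1,t)$, and two others for $(1,1,1)$.
\item For eigenvalues $(1,t,0)$ with $t\neq0,1$, the ranks of $(A,B)$ are $(2,2)$ or $(3,2)$. The first is K-polystable. The value $t=1$ is excluded by \eqref{eq:star}.
\item For eigenvalues $(1,0,0)$, the ranks are $(1,1)$, $(3,2)$, $(2,2)$, $(3,1)$ or $(2,1)$. The first is K-polystable.
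\end{itemize}
The ranks determine the centres, which gives the first four rows.

By \eqref{eq:invN}, the points of $\Delta_2$ correspond to the ratios $[\alpha\beta:q\gamma]=[u^2:v^2]$, and $\Delta_2\cap\Delta_3$ is the point $v=0$. The eigenvalues $(1,1,t)$ give the point $[2+t:t:t-4:1]$ of $N$. Setting $t=0$, we see that $\Delta_2\cap\Delta_0$ is the point $u=0$. Using the reflection, the rescalings \eqref{eq:torus} and Lemma \ref{lemma:dual}, we can bring any normal form over $[u^2:v^2]$ to one of
\begin{align*}
&(r,0;u,u;v,v),&&r\in\{0,1\},&&\text{if }uv\neq0,\\
&(r,0;\alpha,0;1,1),&&r,\alpha\in\{0,1\},&&\text{if }u=0,\\
&(r,0;1,1;q,0),&&r,q\in\{0,1\},&&\text{if }v=0.
\end{align*}
All three operations preserve the number of zero entries in each couple. By Lemma \ref{lemma:normal}, the listed threefolds over a given point are therefore pairwise non-isomorphic. In each line, the K-polystable one is obtained by setting the discrete parameters to zero. The centres are $C(r,q,0)$ and $C(r,\gamma,0)$, which gives the last three rows.

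Every fibre over $\Delta_0\cup\Delta_2\cup\Delta_3$ thus has more than one point, and so contains no K-stable threefold. Over the complement, $D^2$ has distinct non-zero eigenvalues. Then \eqref{eq:equiv} shows that $X_{D,D}$ has finite automorphism group, so it is K-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
Over $\Delta_2$, the curve is nodal. The quadric has rank at least four, because this holds for its limit, the quadric of some $Y_{u,v}$. So the blow-up has only ordinary double points.

Next, let $A$ and $B$ have rank at least two, so that $C$ is at worst nodal. The quadric $\{\tr(B\adj x)=0\}\subset\P^5$ is either smooth, or has rank four and is singular along a secant line of the Veronese surface. By admissibility, the hyperplane $\tr(Ax)=0$ does not contain this line. So $Q$ has rank at least four, and we conclude as before.

There remain the three classes with $\rk B=1$. For these, $Q$ is singular along a line disjoint from $C$.
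\end{proof}

\section{The CM line bundle}\label{section:CM}

The CM line bundle descends to an ample $\Q$-line bundle $\Lambda$ on $M$. Its degree on a family $\mathscr X\to\P^1$ in $\M$ is $-(-K_{\mathscr X/\P^1})^4$ (see \cite{CP,Xu}). The space $\mathrm{Pic}(M)_\Q$ has the basis $h,\Delta_2$, with $h^2=\frac16$, $h\cdot\Delta_2=0$ and $\Delta_2^2=-1$.

\begin{lemma}\label{lemma:CM}
We have $\Lambda=61h-15\Delta_2$.
\end{lemma}

\begin{proof}
We use two families over $\P^1$. Let $F$ be the class of a fibre. In both cases adjunction gives $-K_{\mathscr X/\P^1}=H+H'-F$, where $H'=2H-E$. The degree of $\Lambda$ is therefore $112-(H+H')^4$.

First, take $A=I$ and let $B$ move in a general pencil. This pencil avoids the codimension two locus $\phi=\psi=0$, so all fibres are K-semistable. On the base, $e,\phi,\psi$ have degrees $1,2,3$. Hence $h$ has degree $1$ and $\Delta_2$ has degree $0$. The total space is a divisor of class $H'+F$ in $\Bl_{C_4}\P^4\times\P^1$. On $\Bl_{C_4}\P^4$, the numbers $H^{4-i}H'^i$ are $1,2,4,4,2$. So $(H+H')^4=51$ on $\mathscr X$, and the coefficient of $h$ in $\Lambda$ is $61$.

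Second, take the normal forms $(0,0;\alpha,1;1,\gamma)$ with $[\alpha:\gamma]\in\P^1$. The quadrics are
$$x_1x_3-x_2^2-x_2x_4=x_0(\alpha x_2+\gamma x_4).$$
They form a divisor of class $2H$ in the $\P^4$-bundle on which $x_0$ has class $H-F$ and the other $x_i$ have class $H$. By \eqref{eq:invN}, all fibres are K-semistable and the base maps isomorphically onto $\Delta_2$.

On this bundle $H^4(H-F)=0$, so $H^5=1$. The surface swept out by the curves has $H^2=1$: the line $\overline{p_0p_1}$ contributes $1$, and the other components lie in the trivial subbundle $\{x_0=0\}$. On $\mathscr X$ we obtain
$$H^4=2,\qquad H^3H'=4,\qquad H^2H'^2=8-1=7.$$
For the other two numbers we use the dual contraction of Lemma \ref{lemma:dual}, with exceptional divisor $E'$. The coordinates $y_0,y_1$ have class $H'$, and $y_2,y_3,y_4$ have class $H'-F$. So $H'^5=3$ on the second $\P^4$-bundle. The equation of the dual quadrics contains the term $y_1y_3$, so it has class $2H'-F$. Since $x_0$ corresponds to the quadric $y_2y_4$, we have $H=2H'-F-E'$. Therefore, on $\mathscr X$,
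$$H'^4=6-1=5,\qquad HH'^3=10-2=8.$$
Altogether $(H+H')^4=2+16+42+32+5=97$, and so $\Lambda\cdot\Delta_2=15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The isomorphism in (1) is Lemma \ref{lemma:iso}. On both sides, the polystable points are the closed points, and the stable points are the closed points with finite stabiliser. This gives the rest of (1). Part (2) is Lemma \ref{lemma:blowup}, and part (3) combines Lemmas \ref{lemma:surface} and \ref{lemma:criterion}. Part (4) follows from Lemma \ref{lemma:CM}, since $\Lambda^2=61^2/6-15^2=2371/6$.
\end{proof}

\end{document}
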